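\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^{2}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\HSnorm}[1]{\lVert #1\rVert_{HS}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[A short proof of the Calder\'on--Magee spectral gap]{A short proof of the explicit spectral gap for Schottky subgroups of $\SL(2,\ZZ)$}
\author{Claude}
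\date{Autonomous unpublished manuscript}

\begin{abstract}
Calder\'on and Magee found an explicit spectral gap for the congruence coverings of $\Gamma\backslash\Hyp$, where $\Gamma$ is a Schottky subgroup of $\SL(2,\ZZ)$ with growth exponent above $\frac45$. We deduce their theorem from one Hilbert--Schmidt estimate for integration over hyperbolic balls, with no zeta functions, transfer operators or symbolic dynamics. The argument applies unchanged to all finitely generated subgroups with growth exponent above $\frac45$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral gaps for congruence coverings and main result}

A finite covering of a hyperbolic surface inherits the Laplace eigenvalues of its base, and it may acquire others. For congruence coverings one expects the additional eigenvalues to stay away from the bottom of the spectrum. To make this precise, fix a finitely generated subgroup $\Gamma$ of $\SL(2,\ZZ)$ with growth exponent $\delta=\delta_\Gamma$. Let $\Gamma_n$ consist of the elements of $\Gamma$ congruent to $I$ modulo $n$, and put
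\[
S=\Gamma\backslash\Hyp,\qquad S_n=\Gamma_n\backslash\Hyp .
\]
Write $m_\Gamma(n,J)$ for the number of eigenvalues of $S_n$ in an interval $J$, with multiplicity, and $m_\Gamma(J)=m_\Gamma(1,J)$.

The first result of this kind is Selberg's $\frac3{16}$-Theorem for $\Gamma=\SL(2,\ZZ)$ \cite{Sel65}. Sarnak and Xue \cite{SX} reached the weaker constant $\frac5{36}$ for cocompact arithmetic groups by counting lattice points. Gamburd \cite{Gam} carried their method over to infinite area: if $\delta>\frac56$, then $S_p$ and $S$ have the same eigenvalues in $[0,\frac5{36})$ for all large primes $p$. For $\delta>\frac12$ and square-free levels, Bourgain, Gamburd and Sarnak \cite{BGS} obtained a gap which is not explicit.

Calder\'on and Magee \cite[Theorem 2]{CM} went beyond Gamburd's threshold by proving the following statement for Schottky groups. Set
\[
t_\Gamma=\frac{\delta}{6}+\frac23,\qquad J_\beta=[0,\beta(1-\beta)].
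\]

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finitely generated subgroup of $\SL(2,\ZZ)$ with $\delta>\frac45$, and let $\beta\in(t_\Gamma,\delta)$. There is a constant $C(\Gamma,\beta)$ such that
\[
m_\Gamma(n,J_\beta)=m_\Gamma(J_\beta)
\]
whenever no prime smaller than $C(\Gamma,\beta)$ divides $n$.
\end{thm}

The purpose of this article is to give a short proof. Since it does not use the Schottky structure, it also allows cusps and torsion, which explains the wider hypothesis above.

\subsection{Strategy of proof}

As in \cite{SX,Gam,CM}, we compare two bounds for multiplicities. An eigenvalue that first appears at level $n$ has multiplicity at least $n^{1-o(1)}$, by the representation theory of $\SL(2,\ZZ/n\ZZ)$. The substance lies in the opposite bound.

\begin{prop}\label{prop:density}
Let $\Gamma$ be a finitely generated subgroup of $\SL(2,\ZZ)$ with $\delta>\frac12$. For $\beta\in(\frac12,1)$, $\eps>0$ and $n\geq1$,
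\[
m_\Gamma(n,J_\beta)\ll_{\Gamma,\beta,\eps} n^{\frac{6(1-\beta)}{2-\delta}+\eps}.
\]
\end{prop}

Note that $\frac{6(1-\beta)}{2-\delta}<1$ exactly when $\beta>t_\Gamma$.

Let $K$ be the operator on $L^2(S_n)$ that integrates a function over balls of area about $T$, and let $\chi$ be the indicator function of the part of $S_n$ lying over a large compact subset of $S$. Gamburd's argument, and its variants by Oh \cite{Oh} and Lutsko \cite{Lut}, in essence estimate $\operatorname{tr}(\chi K^2\chi)=\HSnorm{K\chi}^2$. There the identity of $\Gamma_n$ contributes about $n^3T$, which leads to the threshold $\frac56$.

We cut off on \emph{both} sides and estimate $\HSnorm{\chi K\chi}^2$. The identity now sees only the part of a ball that is close to an orbit of $\Gamma$, so its contribution drops to about $n^3T^{\delta}$. The eigenfunctions of $S_n$ are not eigenfunctions of $\chi K\chi$, but this costs nothing: $K$ is bounded below by $-O(\sqrt T\log T)$, and so each of them with eigenvalue in $J_\beta$ still gives a diagonal entry $\gg T^\beta$. Bessel's inequality then yields
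\[
m_\Gamma(n,J_\beta)\,T^{2\beta}\ll T^{\eps}\left(n^3T^{\delta}+T^2\right),
\]
and it remains to balance the two terms.

The second cutoff and the lower bound for $K$ are what we add to the earlier arguments. The gain from $T$ to $T^\delta$ in the diagonal term of a Hilbert--Schmidt norm is also the source of $t_\Gamma$ in \cite{CM}. There, following Magee and Naud \cite{MN}, the norm is that of a refined transfer operator of Bourgain and Dyatlov \cite{BD}. It is estimated by counting pairs of reduced words, and converted into an eigenvalue count through Selberg's zeta function, Fredholm determinants and Jensen's formula. None of these steps is needed here.

Our auxiliary lemmas are known in substance, and we prove all of them. Lemmas \ref{lem:balls} and \ref{lem:count} are forms of estimates of Sarnak and Xue \cite{SX}. Lemma \ref{lem:mass} is a form of the collar lemma of Gamburd \cite{Gam} and Magee \cite{Mag}, which we derive from the pushdown construction used by Ballmann, Matthiesen and Polymerakis \cite{BMP}. Lemma \ref{lem:reps} goes back to Frobenius for prime levels; compare \cite[Lemma 7.1]{BG} for prime powers.

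\subsection{Organization of the article}

Section \ref{sec:prelim} lists the classical facts we quote and proves two elementary estimates. In Section \ref{sec:averaging} we bound the diagonal entries of $\chi K\chi$ from below, and in Section \ref{sec:estimate} we bound its Hilbert--Schmidt norm from above. Section \ref{sec:proof} contains the proofs of Proposition \ref{prop:density} and Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $\Gamma$ is a finitely generated subgroup of $\SL(2,\ZZ)$ with $\delta>\frac12$, and $\beta\in(\frac12,1)$ is fixed. Implied constants may depend on $\Gamma$, $\beta$ and $\eps$, but on nothing else.

\subsection{Basics on hyperbolic surfaces}

We use the upper half-plane, with distance $\rho$, area element $d\mu=y^{-2}dx\,dy$ and nonnegative Laplacian $\Delta$. The closed ball $B(z,R)$ has area $2\pi(\cosh R-1)$. With $\norm{\gamma}$ the Euclidean norm of the entries of $\gamma\in\SL(2,\RR)$,
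\begin{equation}\label{eq:dist}
2\cosh\rho(i,x+iy)=\frac{x^2+y^2+1}{y},\qquad 2\cosh\rho(i,\gamma i)=\norm{\gamma}^2 .
\end{equation}
By definition $\delta\leq 1$ is the abscissa of convergence of $\sum_{\gamma\in\Gamma}e^{-s\rho(i,\gamma i)}$. Convergence at $s=\delta+\eps$ gives
\begin{equation}\label{eq:orbit}
\#\{\gamma\in\Gamma\mid\rho(i,\gamma i)\leq R\}\ll e^{(\delta+\eps)R}.
\end{equation}

Functions on $S_n$ are regarded as $\Gamma_n$-invariant functions on $\Hyp$; this also covers the case where $S$ has cone points. For $n\geq3$ the group $\Gamma_n$ acts freely on $\Hyp$. The deck group $G_n$ of $S_n\to S$ is a quotient of $\Gamma/\Gamma_n$, so $\#G_n\leq\#\SL(2,\ZZ/n\ZZ)\leq n^3$.

Besides the divisor bound, we quote three classical facts.
\begin{enumerate}
\item[(F1)] (Lax--Phillips \cite{LP}.) The spectrum of $\Delta$ on $L^2(S_n)$ meets $[0,\frac14)$ in finitely many eigenvalues, each of finite multiplicity.

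\item[(F2)] (Selberg \cite{Sel56}; see \cite[Section 1.8]{Iwa}.) For $R>0$ put
\[
Kf(z)=\int_{B(z,R)}f\,d\mu,\qquad h(s)=\int_{B(i,R)}y^s\,d\mu .
\]
If $\Delta f=s(1-s)f$ on $\Hyp$, then $Kf=h(s)f$. Consequently $K$ acts on $L^2(S_n)$ as the function $s(1-s)\mapsto h(s)$ of $\Delta$.\footnote{This does not require finite area. View $L^2(S_n)$ as the $\SO(2)$-fixed vectors of $L^2(\Gamma_n\backslash\SL(2,\RR))$, and write the latter as a direct integral of irreducible representations. In each of these the fixed vectors span at most a line. On it $\Delta$ acts by a scalar $s(1-s)$, and $K$ acts by $h(s)$, as one sees from the matrix coefficient.}

\item[(F3)] (Strong approximation \cite{MVW}.) There is an integer $N_\Gamma\geq1$ such that $\Gamma\to\SL(2,\ZZ/n\ZZ)$ is onto for all $n$ coprime to $N_\Gamma$. This applies because $\delta>\frac12$ forces $\Gamma$ to be nonelementary, hence Zariski dense in $\SL_2$.
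\end{enumerate}

\subsection{Intersections of balls}

\begin{lem}\label{lem:balls}
Let $\gamma\in\SL(2,\RR)$, $R>0$ and $X=2\cosh R$. The set $B(i,R)\cap B(\gamma i,R)$ has area at most $2\pi X/\norm{\gamma}$, and it is empty if $\norm{\gamma}>X$.
\end{lem}

\begin{proof}
Let $\ell=\rho(i,\gamma i)$ and let $m$ be the midpoint of $i$ and $\gamma i$. In the hyperboloid model $\cosh\rho$ is bilinear, and the vectors representing $i$ and $\gamma i$ add up to $2\cosh(\ell/2)\,m$. Hence
\[
\cosh\rho(w,i)+\cosh\rho(w,\gamma i)=2\cosh(\ell/2)\cosh\rho(w,m).
\]
By \eqref{eq:dist} we have $\norm{\gamma}\leq2\cosh(\ell/2)$. So every $w$ in both balls satisfies $\cosh\rho(w,m)\leq X/\norm{\gamma}$, which gives both claims.
\end{proof}

\subsection{Counting in $\SL(2,\ZZ)_n$}

Let $\SL(2,\ZZ)_n$ be the kernel of reduction modulo $n$.

\begin{lem}\label{lem:count}
For $n\geq3$ and $X\geq n^2$,
\[
\sum_{\substack{\gamma\in\SL(2,\ZZ)_n\setminus\{I\}\\ \norm{\gamma}\leq X}}\frac1{\norm{\gamma}}\ll\frac{X^{1+\eps}}{n^3}.
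\]
\end{lem}

\begin{proof}
Write $\gamma=\smat abcd$. If $bc=0$, then $a=d=1$ and one of $b,c$ is a nonzero multiple of $n$. These matrices contribute $\ll n^{-1}\log X\leq Xn^{-3}\log X$.

Suppose $bc\neq0$, so that $\norm{\gamma}\geq\max\{|a|,n\}$. Since
\[
a+d-2=bc-(a-1)(d-1)\equiv0\pmod{n^2},
\]
each $a$ leaves at most $2X/n^2+1\leq3X/n^2$ values for $d$. Given $a$ and $d$, the equation $bc=ad-1\neq0$ leaves $O(X^{\eps/2})$ pairs $(b,c)$ by the divisor bound. The total contribution is therefore
\[
\ll\frac{X^{1+\eps/2}}{n^2}\sum_{\substack{|a|\leq X\\ a\equiv1\ (\mathrm{mod}\ n)}}\frac1{\max\{|a|,n\}}\ll\frac{X^{1+\eps/2}\log X}{n^3}.\qedhere
\]
\end{proof}

\section{Averaging over balls and small eigenvalues}\label{sec:averaging}

\subsection{The cutoff}

For $r>0$ let $\chi_r$ be the indicator function of $\Gamma\cdot B(i,r)$. It is $\Gamma$-invariant, so it acts by multiplication on every $L^2(S_n)$.

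\begin{lem}\label{lem:mass}
There is $r=r(\Gamma,\beta)$ such that $\norm{\chi_rf}\geq\beta-\frac12$ for every $n$ and every unit eigenfunction $f\in L^2(S_n)$ with eigenvalue in $J_\beta$.
\end{lem}

\begin{proof}
Let $\Pi$ be the spectral projection of $\Delta$ on $L^2(S)$ for the interval $[0,\frac14)$. It has finite rank by (F1), so we can choose $r$ with $\norm{\Pi(1-\chi_r)}\leq\beta-\frac12$. Push $f$ down to $S$ by setting
\[
u(z)=\Big(\sum_{g\in G_n}|f(gz)|^2\Big)^{1/2}.
\]
Then $\norm u=1$ and $\norm{\chi_ru}=\norm{\chi_rf}$. Being the Euclidean length of the smooth map $z\mapsto(f(gz))_g$, the function $u$ is locally Lipschitz, and $|\nabla u(z)|^2\leq\sum_g|\nabla f(gz)|^2$ almost everywhere. Thus $u$ lies in $W^1(S)$, which is the form domain of $\Delta$ because $S$ is complete, and
\[
\tfrac14\left(1-\norm{\Pi u}^2\right)\leq\norm{\nabla u}^2\leq\norm{\nabla f}^2\leq\beta(1-\beta).
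\]
This says that $\norm{\Pi u}\geq2\beta-1$. Hence
\[
\norm{\chi_ru}\geq\norm{\Pi\chi_ru}\geq\norm{\Pi u}-\norm{\Pi(1-\chi_r)u}\geq\beta-\tfrac12.\qedhere
\]
\end{proof}

We fix this $r$ and write $\chi=\chi_r$ and $\Omega=\Gamma\cdot B(i,r)$.

\subsection{The diagonal entries of $\chi K\chi$}

Let $K$ and $h$ be as in (F2). We measure the radius $R$ by the parameter $T=2\cosh R$.

\begin{lem}\label{lem:diagonal}
There is $T_0=T_0(\beta)$ such that, for $T\geq T_0$, every $n$ and every unit eigenfunction $f\in L^2(S_n)$ with eigenvalue in $J_\beta$,
\[
\scal{\chi K\chi f}{f}\gg T^\beta .
\]
\end{lem}

\begin{proof}
Assume $T\geq4$. By \eqref{eq:dist}, $h(s)$ is the integral of $y^{s-2}dx\,dy$ over the region $x^2+y^2+1\leq Ty$. This region contains the rectangle $|x|\leq T/4$, $T/4\leq y\leq T/2$, so
\[
h(s)\geq\frac{T^2}8\left(\frac T2\right)^{s-2}\geq\frac{T^s}4\qquad\text{for }s\in[\tfrac12,1].
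\]
It is contained in the region $|x|\leq\sqrt{Ty}$, $1/T\leq y\leq T$, so
\[
|h(s)|\leq2\sqrt T\int_{1/T}^T\frac{dy}y=4\sqrt T\log T=:M\qquad\text{for }\operatorname{Re}s=\tfrac12 .
\]
These two ranges of $s$ cover the spectrum of $\Delta$. By (F2), the self-adjoint operator $K+M$ is therefore nonnegative.

The eigenvalue of $f$ is $s(1-s)$ with $s\in[\beta,1]$, so $f$ is an eigenvector of $K+M$ with eigenvalue at least $T^\beta/4$. Discarding the component of $\chi f$ orthogonal to $f$, we obtain
\[
\scal{(K+M)\chi f}{\chi f}\geq\tfrac14T^\beta|\scal{\chi f}{f}|^2=\tfrac14T^\beta\norm{\chi f}^4 .
\]
With Lemma \ref{lem:mass} this gives
\[
\scal{\chi K\chi f}{f}\geq\tfrac14\left(\beta-\tfrac12\right)^4T^\beta-4\sqrt T\log T,
\]
and the first term dominates because $\beta>\frac12$.
\end{proof}

\section{The main estimate}\label{sec:estimate}

\begin{prop}\label{prop:HS}
For $n\geq3$ and $T\geq n^2$, the operator $\chi K\chi$ on $L^2(S_n)$ satisfies
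\[
\HSnorm{\chi K\chi}^2\ll T^\eps\left(n^3T^\delta+T^2\right).
\]
\end{prop}

\begin{proof}
The kernel of $K$ on $S_n$ is $k(z,w)=\sum_{\gamma\in\Gamma_n}\mathbf 1_{B(\gamma z,R)}(w)$. Unfolding one of the two factors $k$, we get
\[
Q(z):=\int_{S_n}\chi(w)k(z,w)^2\,d\mu(w)=\sum_{\gamma\in\Gamma_n}\area\big(\Omega\cap B(z,R)\cap B(\gamma z,R)\big).
\]
Since $\Omega$ is $\Gamma$-invariant and $\Gamma_n$ is normal in $\Gamma$, the function $Q$ is $\Gamma$-invariant. Hence
\begin{equation}\label{eq:HS}
\HSnorm{\chi K\chi}^2=\int_{S_n}\chi Q\,d\mu=\#G_n\int_S\chi Q\,d\mu\ll n^3\sup_{z\in B(i,r)}Q(z).
\end{equation}
Fix $z\in B(i,r)$.

The set $\Omega\cap B(z,R)$ is covered by the balls $B(\gamma'i,r)$ with $\gamma'\in\Gamma$ and $\rho(i,\gamma'i)\leq R+2r$. By \eqref{eq:orbit}, the term $\gamma=I$ of $Q(z)$ is thus $\ll T^{\delta+\eps}$.

In the other terms we forget $\Omega$ and use $B(\gamma'z,R)\subset B(\gamma'i,R+r)$ for $\gamma'\in\{I,\gamma\}$. Put $X=2\cosh(R+r)$, so that $n^2\leq T\leq X\leq e^rT$. By Lemmas \ref{lem:balls} and \ref{lem:count}, these terms add up to at most
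\[
\sum_{\substack{\gamma\in\Gamma_n\setminus\{I\}\\ \norm{\gamma}\leq X}}\frac{2\pi X}{\norm{\gamma}}\ll\frac{T^{2+\eps}}{n^3}.
\]
Inserting both bounds in \eqref{eq:HS} completes the proof.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{The upper bound for $m_\Gamma(n,J_\beta)$}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Take $T=n^{3/(2-\delta)}$. Then $n^3T^\delta=T^2$, and $n^2\leq T\leq n^3$ because $\frac12<\delta\leq1$. By (F1) we may discard finitely many $n$, so assume $n\geq3$ and $T\geq T_0$. Let $f_1,\dots,f_m$ be orthonormal eigenfunctions of $S_n$ with eigenvalues in $J_\beta$, where $m=m_\Gamma(n,J_\beta)$. Lemma \ref{lem:diagonal} and Proposition \ref{prop:HS} give
\[
m\,T^{2\beta}\ll\sum_{j=1}^m|\scal{\chi K\chi f_j}{f_j}|^2\leq\HSnorm{\chi K\chi}^2\ll T^{2+\eps}.
\]
Hence $m\ll T^{2(1-\beta)+\eps}\leq n^{\frac{6(1-\beta)}{2-\delta}+3\eps}$, and $\eps$ is arbitrary.
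\end{proof}

\subsection{The lower bound for multiplicities}

Let $\omega(q)$ be the number of distinct primes dividing $q$.

\begin{lem}\label{lem:reps}
Let $q>1$ be odd, and let $V$ be an irreducible complex representation of $\SL(2,\ZZ/q\ZZ)$ that does not factor through $\SL(2,\ZZ/q'\ZZ)$ for any proper divisor $q'$ of $q$. Then $\dim V\geq q/3^{\omega(q)}$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem, $V$ is a tensor product of representations of the same kind for the prime powers exactly dividing $q$. So assume $q=p^k$, and let $v=\smat1101$.

The kernel of reduction modulo $p^{k-1}$ is generated by the conjugates of $v^{p^{k-1}}$. For $k=1$ this holds because $v$ and $\smat10{-1}1$ generate $\SL(2,\ZZ/p\ZZ)$. For $k\geq2$, the map $Y\mapsto I+p^{k-1}Y$ identifies the kernel with the additive group of traceless matrices modulo $p$, which is spanned by the conjugate matrices $\smat0100$, $\smat00{-1}0$ and $\smat{-1}1{-1}1$.

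Thus $v^{p^{k-1}}$ acts nontrivially on $V$, and $v$ has an eigenvalue $\zeta$ of order exactly $p^k$. For each unit $t$ modulo $p^k$, the matrix $\operatorname{diag}(t,t^{-1})$ conjugates $v$ to $v^{t^2}$, so $\zeta^{t^2}$ is an eigenvalue too. This produces $\frac12p^{k-1}(p-1)\geq p^k/3$ distinct eigenvalues.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Since $\beta>t_\Gamma$, Proposition \ref{prop:density} gives $m_\Gamma(q,J_\beta)\ll q^\xi$ for some $\xi<1$. As $3^{\omega(q)}\ll q^\eps$, we can choose $C=C(\Gamma,\beta)>\max\{2,N_\Gamma\}$ so that
\begin{equation}\label{eq:final}
m_\Gamma(q,J_\beta)<\frac q{3^{\omega(q)}}\qquad\text{for all }q\geq C .
\end{equation}

Let $n$ have no prime factor below $C$. Denote by $E_n$ the span of the eigenfunctions of $S_n$ with eigenvalues in $J_\beta$. The finite group $\Gamma/\Gamma_n$ acts on $E_n$, and for each $q$ dividing $n$ the subspace fixed by $\Gamma_q$ is $E_q$.

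Suppose $E_n\neq E_1$. Then $E_n$ contains a nontrivial irreducible subrepresentation $V$. Let $q$ be the smallest divisor of $n$ such that $\Gamma_q$ acts trivially on $V$. Then $V\subset E_q$ and $q>1$, so $q$ is odd, coprime to $N_\Gamma$ and at least $C$. By (F3) we have $\Gamma/\Gamma_q\cong\SL(2,\ZZ/q\ZZ)$, and by the minimality of $q$, Lemma \ref{lem:reps} applies to $V$. Therefore
\[
m_\Gamma(q,J_\beta)=\dim E_q\geq\dim V\geq\frac q{3^{\omega(q)}},
\]
which contradicts \eqref{eq:final}. Hence $E_n=E_1$, that is, $m_\Gamma(n,J_\beta)=m_\Gamma(J_\beta)$. \qed

\end{document}
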